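\documentclass{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\ii}{\mathrm i}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}
\title[The Bernoulli property from weak hyperbolicity]{The Bernoulli property from weak hyperbolicity:\\ the sharp rate of contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Coud\`ene, Hasselblatt and Troubetzkoy proved that a totally ergodic transformation of a metric space is multiply mixing if it has one absolutely continuous product set. We show that it is Bernoulli if the contraction on this set has a rate $w$ with $\sum w(n)^2/n<\infty$. The condition is optimal. For every nonincreasing $w$ that violates it there is a mixing homeomorphism of zero entropy with a global product structure that contracts uniformly at rate $w$.
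\end{abstract}
\maketitle

\section{Introduction}

Much of the stochastic behavior of hyperbolic systems comes from one geometric fact: the past of one orbit can be joined to the future of another in a way that respects null sets. Hopf derived ergodicity from this, and Babillot and Coud\`ene refined his argument to give mixing \cite{Babillot,Coudene}. Ornstein and Weiss \cite{OW} showed that the same picture leads to the Bernoulli property. Their method was extended to nonuniformly hyperbolic systems by Pesin \cite{Pesin} and by Chernov and Haskell \cite{CH}, and to general hyperbolic measures with local product structure by Alansari \cite{Alansari}. These proofs of the Bernoulli property take place on manifolds. They use exponential contraction to ensure that the boundary of a partition rarely separates points of the same leaf.

Coud\`ene, Hasselblatt and Troubetzkoy \cite[Corollary 5.2]{CHT} showed that multiple mixing needs neither smoothness nor a rate: total ergodicity and one absolutely continuous product set suffice. A recent preprint \cite{OpenAI} solves Rokhlin's problem, and so reduces multiple mixing to mixing in general. (We do not use it.) This leaves the question of what weak hyperbolicity gives \emph{beyond} mixing. We answer it by finding the exact rate of contraction at which the Bernoulli property appears.

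Throughout, $X$ is a Borel subset of a complete separable metric space, with metric $d\le1$, and $f\colon X\to X$ is a Borel bijection that preserves a probability measure $\mu$. It is \emph{totally ergodic} if all $f^n$, $n\ge1$, are ergodic. The stable set $W^{ss}(x)$ consists of the $z$ with $d(f^nz,f^nx)\to0$ as $n\to+\infty$, and $W^{su}(x)$ is the stable set for $f^{-1}$. For $n\ge0$ put
\[
\delta_n(x,y,z)=\max\{d(f^nz,f^nx),\,d(f^{-n}z,f^{-n}y)\}.
\]

\begin{definition}\label{def:product}
A Borel set $V$ with $\mu(V)>0$ is an \emph{absolutely continuous product set} if there is a Borel map $[\cdot,\cdot]\colon V\times V\to X$ with $[x,y]\in W^{ss}(x)\cap W^{su}(y)$ under which preimages of $\mu$-null sets are $\mu\times\mu$-null. It \emph{contracts at rate $w$} if $\delta_n(x,y,[x,y])=O(w(n))$, where the constant may depend on $(x,y)$.
\end{definition}

The condition on null sets is what Fubini's theorem gives when $\mu|_V$ disintegrates along local unstable sets and the stable holonomies are bijections that preserve null sets. This is the absolute continuity used in \cite[Definition 4.2]{CHT}.

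\begin{theorem}\label{thm:main}
Let $f$ be totally ergodic, with an absolutely continuous product set $V$. Suppose that the square-Dini condition
\begin{equation}\label{eq:dini}
\sum_{n\ge1}\frac{\delta_n(x,y,[x,y])^2}{n}<\infty
\end{equation}
holds on a subset of $V\times V$ of positive measure. Then $f$ is Bernoulli.

If $f$ is only ergodic, then $X$ splits mod $0$ into finitely many cyclically permuted sets, and the return map to each of them is Bernoulli.
\end{theorem}

One would like to omit \eqref{eq:dini} and have the Bernoulli property under exactly the hypotheses of \cite{CHT}. This is impossible, and the rate cannot be weakened at all. Call a sequence $w$ \emph{slow} if it is positive and nonincreasing and $\sum w(n)^2/n=\infty$.

\begin{theorem}\label{thm:sharp}
Let $w$ be slow. There is a homeomorphism $f$ of a compact metric space $X$, with a nonatomic invariant probability measure $\mu$ that is mixing and has zero entropy, such that the following holds. There are standard probability spaces $(A,\mu_A)$, $(B,\mu_B)$ and a Borel injection $\pi\colon A\times B\to X$ with $\pi_*(\mu_A\times\mu_B)=\mu$ such that, for all $a,a'\in A$ and $b,b'\in B$, the distances
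\[
d\big(f^n\pi(a,b),f^n\pi(a',b)\big)\quad\text{and}\quad d\big(f^{-n}\pi(a,b),f^{-n}\pi(a,b')\big)
\]
are at most $w(n)$ for all $n\ge1$ and tend to $0$.
\end{theorem}

Here $V=\pi(A\times B)$, with $[\pi(a,b),\pi(a',b')]=\pi(a',b)$, is a product set of full measure whose holonomies preserve measure. So these systems satisfy the hypotheses of \cite[Corollary 5.2]{CHT}. The two theorems combine to give

\begin{corollary}\label{cor:iff}
For a positive nonincreasing sequence $w$ the following are equivalent.
\begin{enumerate}
\item $\sum w(n)^2/n<\infty$.
\item Every totally ergodic system with an absolutely continuous product set contracting at rate $w$ is Bernoulli.
\item Every such system with nonatomic measure has positive entropy.
\end{enumerate}
\end{corollary}

The paper has four tasks.
\begin{itemize}
\item Show by the Hopf argument that two adjacent long orbit segments are almost independent (Section \ref{sec:hopf}). This step needs no rate.
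\item Use \eqref{eq:dini} to decouple arbitrarily many segments at once (Section \ref{sec:bernoulli}). The errors made at different scales turn out to add in squares.
\item Show that a slow rate leaves enough room to remove almost all of the entropy of white noise (Section \ref{sec:codes}).
\item Iterate that construction to reach entropy zero (Section \ref{sec:sharp}).
\end{itemize}

\subsection{Examples}

\begin{example}
Contraction at rate $(\log(n+2))^{-\alpha}$ forces the Bernoulli property if and only if $\alpha>1/2$. In particular, every polynomial rate does.
\end{example}

\begin{example}
Let $\mu$ be an ergodic hyperbolic measure of a $C^{1+\alpha}$ diffeomorphism. Suppose that on one Pesin rectangle of positive measure, $\mu$ is equivalent to a product measure. The rate is exponential there, so $\mu$ is Bernoulli up to a finite period. In \cite{Alansari} this is proved assuming product structure on all such rectangles, with holonomy Jacobians bounded above and below. No such bounds are needed here.
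\end{example}

\begin{example}
Zero entropy is known to be compatible with a large supply of asymptotic pairs: Ryzhikov \cite{Ryzhikov} constructed Poisson suspensions of zero entropy with an ergodic homoclinic group. The systems in Theorem \ref{thm:sharp} have the different feature that any past can be joined to any future, with a prescribed uniform error.
\end{example}

\subsection{The Bernoulli property and related notions}

Bernoulli shifts may have infinite entropy, and the one-point system counts as Bernoulli. For a finite partition $\mathcal P$, the \emph{name} of $x$ on an interval of times lists the cells that contain $f^ix$. Let $\mu_n$ be the law of the name on $[0,n)$. For two laws on words of length $n$, let $\bar d$ be the least expected fraction of disagreeing letters over all couplings. The partition is \emph{very weak Bernoulli} if for every $\varepsilon>0$ there is an $N$ with
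\[
\E\,\bar d\big(\mu_N(\,\cdot\mid\text{past}),\mu_N\big)<\varepsilon,
\]
where ``past'' is the name on $(-\infty,0)$. By Ornstein's theorems \cite{Ornstein}, $f$ is Bernoulli if every finite partition is very weak Bernoulli.

We write $H$, $I$ and $D(\cdot\|\cdot)$ for entropy, mutual information and relative entropy, with natural logarithms. Marton's inequality \cite{Marton} says that if $Q$ is a product measure on words of length $m$ over any finite alphabet, then every law $P$ satisfies
\begin{equation}\label{eq:marton}
\bar d(P,Q)\le\sqrt{D(P\|Q)/(2m)}.
\end{equation}

\section{The Hopf argument yields two independent blocks}\label{sec:hopf}

In this section and the next, $f$ is ergodic and has a product set as in Theorem \ref{thm:main}. The aim of this section is

\begin{proposition}\label{prop:two}
If $f$ is totally ergodic, then $\bar d(\mu_{2\ell},\mu_\ell\times\mu_\ell)\to0$ as $\ell\to\infty$, for every finite partition.
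\end{proposition}

We first spread the product set over the whole space. From then on we use only the resulting random triple.

\begin{lemma}\label{lem:triple}
There is a law $\lambda$ for a triple $(x,y,z)\in X^3$ such that $z$ has law $\mu$, the pair $(x,y)$ has a density $\rho$ with respect to $\mu\times\mu$, and $\sum_{n\ge1}\delta_n(x,y,z)^2/n<\infty$ almost surely.
\end{lemma}

\begin{proof}
Restrict $\mu\times\mu$ to the set where \eqref{eq:dini} holds, and let $\lambda_0$ be its image under $(x,y)\mapsto(x,y,[x,y])$. Put $\lambda_1=\sum_{t\in\Z}2^{-|t|}(f\times f\times f)^t_*\lambda_0$. Convergence of the series is invariant under $f\times f\times f$, so it holds $\lambda_1$-a.e. The $(x,y)$-marginal of $\lambda_1$ is absolutely continuous. The $z$-marginal has a density $p$, which is positive a.e.\ by ergodicity. Take $\lambda=\lambda_1/p(z)$.
\end{proof}

By Kronecker's lemma, $\frac1N\sum_{n<N}\delta_n\to0$ almost surely. Hence, for every bounded Borel $\varphi$, almost surely
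\begin{equation}\label{eq:cesaro}
\frac1N\sum_{0\le n<N}\Big(|\varphi(f^nx)-\varphi(f^nz)|+|\varphi(f^{-n}y)-\varphi(f^{-n}z)|\Big)\to0 .
\end{equation}
This is clear for Lipschitz $\varphi$. It extends by $L^1$-approximation and Birkhoff's theorem, since $x$, $y$ and $z$ have absolutely continuous laws.

Let $\mathcal S$ be the $f$-invariant $\sigma$-algebra of Borel sets $A$ such that almost surely $1_A(f^nx)=1_A(f^nz)$ for all $n\in\Z$. It contains the null sets. The next lemma plays the part of \cite[Theorem 5.1]{CHT}.

\begin{lemma}\label{lem:atom}
$\mathcal S$ consists mod $0$ of finitely many cyclically permuted atoms. In particular, it is trivial if $f$ is totally ergodic.
\end{lemma}

\begin{proof}
Let $A\in\mathcal S$ and $\psi(x,y)=|1_A(x)-1_A(y)|$. By \eqref{eq:cesaro}, the Birkhoff average $\bar\psi$ of $\psi$ under $(f\times f)^{-1}$ vanishes a.e.\ on $\{\rho>0\}$. The set $\{\bar\psi=0\}$ is invariant, so $\psi$ has integral $0$ on it. Thus $\psi=0$ a.e.\ on $\{\rho>0\}$.

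Let $c>0$ be the measure of $\{\rho>0\}$. It follows that every finite partition into sets $A_j\in\mathcal S$ satisfies $c\le\sum\mu(A_j)^2\le\max\mu(A_j)$. So $\mathcal S$ has an atom. Its images are atoms of the same measure, and by ergodicity they cover $X$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:two}]
We claim that for every probability density $\phi$, the law of the name on $[0,\ell)$ under $\phi\mu$ is at $\bar d$-distance $o(1)$ from $\mu_\ell$. Let $G_\ell$ be any function of this name that has $\mu$-integral $0$ and is $1$-Lipschitz for the normalized Hamming distance. Then $|G_\ell|\le1$. By Kantorovich duality it suffices to show that every such sequence tends weakly to $0$.

We follow the Babillot--Coud\`ene argument. By \eqref{eq:cesaro}, $G_\ell(f^nx)-G_\ell(f^nz)\to0$ almost surely for each $n$. By Mazur's lemma, a weak accumulation point $G$ is an a.e.\ limit of convex combinations of $G_\ell$ with $\ell\to\infty$. Hence $G$ is $\mathcal S$-measurable, and $G=0$ by Lemma \ref{lem:atom}. This proves the claim. Replacing $f$ by $f^{-1}$ and exchanging $x$ and $y$ gives it for names on $[-\ell,0)$.

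By \eqref{eq:cesaro}, $\mu_{2\ell}$ is at distance $o(1)$ from the law of the name of $y$ on $[-\ell,0)$ followed by the name of $x$ on $[0,\ell)$. If $\rho$ is a product of two densities, the claim shows that this law is at distance $o(1)$ from $\mu_\ell\times\mu_\ell$. In general, $\rho$ is an $L^1$-limit of convex combinations of such products, and $\bar d$ is convex.
\end{proof}

\section{Square-Dini contraction yields the Bernoulli property}\label{sec:bernoulli}

Iterating Proposition \ref{prop:two} decouples a bounded number of blocks. For an unbounded number the errors need not be summable. We therefore settle for a bounded amount of dependence per block, which can be achieved uniformly in the number of blocks.

\begin{proposition}\label{prop:decouple}
For every $\varepsilon>0$ there are a constant $C$ and a sequence $\eta(L)\to0$ with the following property. Let $L\ge1$, $K\ge0$ and $N=2^KL$. Then there are random points $z$ and $Y_b$, $0\le b<2^K$, each with law $\mu$, such that
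\begin{enumerate}
\item $D\big(\operatorname{law}(Y)\,\|\,\mu^{2^K}\big)\le C2^K$;
\item every Lipschitz $F\colon X\to[0,1]$ satisfies
\[
\frac1N\sum_{0\le i<N}\E\big|F(f^iY_{\lfloor i/L\rfloor})-F(f^iz)\big|^2\le4\varepsilon+16\Lip(F)^2\eta(L).
\]
\end{enumerate}
\end{proposition}

The exponent $2$ comes from the following lemma. It is a one-step form of the noncommutative union bound of Sen and Gao \cite{Sen,Gao}.

\begin{lemma}\label{lem:proj}
On a real Hilbert space let $\Theta(\xi,u)=\|\xi-u\|^2-\frac12\|u\|^2$. Every orthogonal projection $P$ satisfies $\Theta(\xi,Pu)\le\Theta(\xi,u)+2\|\xi-P\xi\|^2$.
\end{lemma}

\begin{proof}
With $Q=1-P$ we have
\[
\Theta(\xi,Pu)-\Theta(\xi,u)=\|Q\xi\|^2-\|Q(\xi-u)\|^2+\tfrac12\|Qu\|^2,
\]
and $\frac12\|Qu\|^2\le\|Q\xi\|^2+\|Q(\xi-u)\|^2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:decouple}]
By dominated convergence and Egorov's theorem there are $M\ge1$ and $\Gamma\subset X^3$ with $\lambda(\Gamma)>1-\varepsilon$, such that $\rho(x,y)\le M$ on $\Gamma$ and
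\[
\eta(L):=\sup_\Gamma\sum_{n\ge0}\frac{\delta_n^2}{\max(n,L)}\to0 .
\]
Fix $L$ and $K$. Let $\Omega$ be a probability space carrying a point $z$ with law $\mu$ and pairs $(x_b,y_b)$, $b\in\Z$. We take the pairs conditionally independent given $z$, with each $\tau_b=(x_b,y_b,f^{bL}z)$ of law $\lambda$. The sequence $(\tau_b)$ is stationary. Call $b$ \emph{good} if $\tau_b\in\Gamma$. For a dyadic interval $J\subset[0,2^K)$, let $t(J)$ be its first good element, or $\infty$ if it has none.

\emph{Construction.} Let $J$ have left half $J'$ and right half $J''$. Write $t=t(J'')$ and $\theta=(t(J'),t)$. Define random variables
\[
(S_{J'},S_{J''})=\begin{cases}\big((\theta,y_t),(\theta,x_t)\big)&\text{if }t<\infty,\\ \big((\theta,z),\theta\big)&\text{if }t=\infty.\end{cases}
\]
Define random probability measures $\kappa_J$ on $X^J$ recursively. If $J$ is a singleton, $\kappa_J$ is the point mass at $z$. Otherwise
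\[
\kappa_J=\E[\kappa_{J'}\mid S_{J'}]\times\E[\kappa_{J''}\mid S_{J''}].
\]
The law $\nu_J=\E\kappa_J$ has marginals $\nu_{J'}$ and $\nu_{J''}$, so each of its coordinates has law $\mu$. Given the point of $\Omega$, draw $Y$ from $\kappa_{[0,2^K)}$.

\emph{Entropy.} The two halves of $\nu_J$ are generated separately from $S_{J'}$ and $S_{J''}$. The data processing inequality therefore gives
\[
D(\nu_J\|\mu^J)\le D(\nu_{J'}\|\mu^{J'})+D(\nu_{J''}\|\mu^{J''})+I(S_{J'};S_{J''}).
\]
Condition on a value of $\theta$ that has probability $p>0$. If $t<\infty$, then $t$ is good, so the conditional law of $(x_t,y_t)$ is at most $(M/p)\,\mu\times\mu$. The conditional mutual information is then at most $\log(M/p)$. If $t=\infty$, it is $0$. For $|J|=2^k$, the variable $\theta$ takes at most $4^k$ values, so
\[
I(S_{J'};S_{J''})\le2H(\theta)+\log M\le4k\log2+\log M .
\]
There are $2^{K-k}$ intervals of length $2^k$. Summing over $k\ge1$ gives (1) with $C=6+\log M$.

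\emph{Distance.} Fix $i<N$, let $b=\lfloor i/L\rfloor$, and let $\{b\}=J_0\subset\dots\subset J_K$ be the dyadic intervals containing $b$. In $L^2(\Omega)$ put
\[
\xi=F(f^iz),\qquad u_k=\int F(f^iY_b)\,d\kappa_{J_k}(Y),\qquad P_k=\E[\,\cdot\mid S_{J_k}].
\]
Then $u_0=\xi$ and $u_{k+1}=P_ku_k$. The events $G_k=\{t(J_k)\le b\}$ increase with $k$, and $\PP(G_0)>1-\varepsilon$. For $k<K$, the event $G_k$ is $S_{J_k}$-measurable. Put $\xi_k=\xi1_{G_k}$ and $e_k(i)=\|\xi_k-P_k\xi_k\|^2$.

All these functions take values in $[0,1]$. So changing the first argument of $\Theta$ on an event changes $\Theta$ by at most the probability of that event. Move this argument through $\xi,\xi_0,\dots,\xi_{K-1},\xi$, at total cost at most $2\varepsilon$, and apply Lemma \ref{lem:proj} to $P_k$ while the argument is $\xi_k$. We obtain
\[
\|\xi-u_K\|^2+\tfrac12\big(\|\xi\|^2-\|u_K\|^2\big)=\Theta(\xi,u_K)-\Theta(\xi,\xi)\le2\varepsilon+2\sum_{k<K}e_k(i).
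\]
The variable $F(f^iY_b)$ has the same law as $\xi$, and its conditional expectation given $\Omega$ is $u_K$. Hence
\begin{equation}\label{eq:site}
\E|F(f^iY_b)-\xi|^2=\|\xi-u_K\|^2+\|\xi\|^2-\|u_K\|^2\le4\varepsilon+4\sum_{k<K}e_k(i).
\end{equation}

It remains to average the $e_k(i)$. Let $J=J_{k+1}$ and $t=t(J'')$. If $J_k=J''$, then $tL\le i$ on $G_k$, and we approximate $\xi_k$ by $1_{G_k}F(f^{i-tL}x_t)$. If $J_k=J'$, we use $1_{G_k}F(f^{i-tL}y_t)$ when $t<\infty$, in which case $i<tL$, and we use $\xi_k$ itself when $t=\infty$. These approximations are $S_{J_k}$-measurable. Therefore
\[
\sum_{\lfloor i/L\rfloor\in J}e_k(i)\le2\Lip(F)^2\,\E\Big[1_{\{t<\infty\}}\sum_{n\le2^{k+1}L}\delta_n(\tau_t)^2\Big].
\]
By stationarity, the expectation can only increase if $t$ is replaced by the first good index $t_*\ge0$. This index is the same for all $J$ and $k$. Thus
\begin{align*}
\frac1N\sum_{i<N}\sum_{k<K}e_k(i)
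&\le2\Lip(F)^2\,\E\Big[1_{\{t_*<\infty\}}\sum_{k\ge1}\frac1{2^kL}\sum_{n\le2^kL}\delta_n(\tau_{t_*})^2\Big]\\
&\le4\Lip(F)^2\eta(L).
\end{align*}
With \eqref{eq:site} this gives (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $f$ be totally ergodic. Fix a partition $\{A_1,\dots,A_r\}$ and $\varepsilon>0$. Choose Lipschitz $F_j\colon X\to[0,1]$ with $\sum_j\|1_{A_j}-F_j\|_2^2\le\varepsilon$, and apply Proposition \ref{prop:decouple} with $\varepsilon/r$. Choose $m$ with $C2^{-m}\le\varepsilon^2$, and let $L=2^m\ell$.

Let $P$ be the law of the word whose $i$th letter, $0\le i<N$, is the cell containing $f^iY_{\lfloor i/L\rfloor}$. The probability that this letter differs from the cell of $f^iz$ is
\[
\frac12\sum_j\E\big|1_{A_j}(f^iY_{\lfloor i/L\rfloor})-1_{A_j}(f^iz)\big|^2 .
\]
So for large $\ell$ and all $K$,
\[
\bar d(\mu_N,P)\le\tfrac32(2\varepsilon+4\varepsilon)+\varepsilon=10\varepsilon,\qquad D\big(P\|\mu_L^{2^K}\big)\le C2^K .
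\]
By $m$ applications of Proposition \ref{prop:two}, we may also assume that $\bar d(\mu_L,\mu_\ell^{2^m})\le\varepsilon$. Fix such an $\ell$. Apply the transition kernel of an optimal coupling of these two laws independently to each $L$-block of $P$. Each block has law $\mu_L$, so the resulting law $P'$ satisfies $\bar d(P,P')\le\varepsilon$. By data processing, $D(P'\|\mu_\ell^{N/\ell})\le C2^K\le\varepsilon^2N/\ell$. Now \eqref{eq:marton}, with $\ell$-blocks as letters, gives
\[
\bar d\big(\mu_N,\mu_\ell^{N/\ell}\big)\le12\varepsilon\qquad\text{for all }N=2^KL .
\]

This is the almost block independence of Shields \cite{Shields}, and we recall why it suffices. Couple the name on $[0,N)$ optimally to a word $W$ with law $\mu_\ell^{N/\ell}$, conditionally independent of the past given the name. If $h$ is the entropy of the process, then
\[
I(W;\text{past})\le H(\mu_N)-Nh=o(N).
\]
By \eqref{eq:marton}, the conditional law of $W$ given the past is at expected $\bar d$-distance $o(1)$ from $\mu_\ell^{N/\ell}$ as $K\to\infty$. Hence
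\[
\E\,\bar d\big(\mu_N(\cdot\mid\text{past}),\mu_N\big)\le24\varepsilon+o(1).
\]
So every finite partition is very weak Bernoulli.

Now let $f$ be only ergodic. Let $\mathcal S$ have $p$ atoms, and let $X_0$ be one of them. By \eqref{eq:cesaro}, a set invariant under some power of $f$ belongs to $\mathcal S$, and almost surely it contains all or none of $x,y,z$. Thus $f^p$ is totally ergodic on $X_0$. Moreover, $\lambda$ conditioned on $z\in X_0$ has the properties in Lemma \ref{lem:triple} for this map. The argument above applies to it.
\end{proof}

\section{Slow contraction allows small entropy}\label{sec:codes}

We construct the examples from Gaussian white noise.

\begin{definition}
The \emph{input} of a code is a sequence $(g_k)_{k\in\Z}$ of independent standard Gaussian vectors in some $\R^D$. A \emph{code} of range $\varrho$ is a Lipschitz function $\phi$ whose \emph{output} $\xi_i=\phi(g_{i-\varrho},\dots,g_{i+\varrho})$ has standard Gaussian one-dimensional marginals.

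The code \emph{splits at rate $v$} if there are $R\ge\varrho$ and random vectors $a^-,a^+$, both functions of $(g_k)_{|k|\le R}$, such that:
\begin{itemize}
\item $a^-$, $\xi_0$ and $a^+$ are independent;
\item for each $i\ge1$ and each sign, $\xi_{\pm i}$ is almost surely within $v(i)$ of a function of $a^\pm$ and $(g_{\pm k})_{k>R}$.
\end{itemize}

The code is \emph{$\varepsilon$-compressible} if for every large $n$ there is a discrete random vector $c\in\R^n$ with $H(c)\le\varepsilon n$ and $\E\sum_{i=1}^n|\xi_i-c_i|\le\varepsilon n$.
\end{definition}

\begin{proposition}\label{prop:code}
For every slow $v$ and every $\varepsilon>0$ there is an $\varepsilon$-compressible code that splits at rate $v$.
\end{proposition}

The plan is to divide white noise into narrow frequency bands and to make each band almost periodic on its own time scale, much as in a Riesz product. A band made almost periodic at scale $n$ gets width comparable to $v(n)^2$, hence amplitude comparable to $v(n)$. Divergence of $\sum v(n)^2/n$ is what allows the bands to fill the circle.

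Gaussian amplitudes are unbounded, so this alone gives no uniform estimate. The following lemma supplies one. It replaces a sequence $g$ by a sequence $g'$ at most times, while keeping the change at frequency $\omega$ bounded. In this section the constants in $O(\cdot)$ are absolute.

\begin{lemma}\label{lem:switch}
Let $K\ge1$, $L\in\N$ and $\omega\in\R$. There is a Lipschitz function $\vartheta$ such that, for sequences $Z_k=(g_k,g'_k)\in\R^2$, the sequence $\zeta_k=\vartheta(Z_{k-2L},\dots,Z_k)$ has these properties.
\begin{enumerate}
\item For every sequence $Z$ and every interval $J$ of at most $L$ integers,
\[
\Big|\sum_{k\in J}e^{\ii\omega k}(\zeta_k-g_k)\Big|\le20K\sqrt L .
\]
\item If $Z_p,\dots,Z_k$ are independent standard Gaussian vectors and $p\le k-2L$, then $\zeta_k$ is standard Gaussian and independent of $(Z_p,\dots,Z_{k-1})$. Moreover, $\E(\zeta_k-g'_k)^2=O(1/K)$.
\end{enumerate}
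\end{lemma}

\begin{proof}
Put
\[
s_k=\frac1{\sqrt L}\max\Big\{|Z_k|,\ \max_{1\le p\le L}\Big|\sum_{j=k-p}^{k-1}e^{\ii\omega j}Z_j\Big|\Big\},\qquad S_k=\max_{k-L\le j\le k}s_j .
\]
Let $\chi$ be $1$ on $[0,1]$, affine on $[1,2]$ and $0$ on $[2,\infty)$. Define
\[
\theta_k=\tfrac\pi2\chi(S_k/K),\qquad\zeta_k=g_k\cos\theta_k+g'_k\sin\theta_k .
\]
This rule commutes with the shift. We have $\zeta_k-g_k=m_k\cdot Z_k$, where $m_k=(\cos\theta_k-1,\sin\theta_k)$ is a bounded Lipschitz function of $Z$ that vanishes unless $|Z_k|\le2K\sqrt L$. So $\vartheta$ is Lipschitz.

(1) Let $p=\min J$. For $k\in J$, the number $S_k$ is the larger of $\max_{k-L\le j\le p}s_j$ and $\max_{p\le j\le k}s_j$. The first is nonincreasing in $k$ and the second is nondecreasing. Hence on $J$ the angle $\theta_k$ first rises and then falls. Its variation is at most $\pi$, and it is nonzero exactly on a subinterval $J_1$. On $J_1$ we have $s_k<2K$, so the sum of $e^{\ii\omega k}Z_k$ over any subinterval of $J_1$ has norm at most $4K\sqrt L$. Summation by parts gives the bound $4K\sqrt L(\sqrt2+\pi)$.

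(2) The angle $\theta_k$ depends only on $|Z_k|$ and on earlier vectors. Given these, $Z_k$ is uniform on a circle, and rotating it by $\theta_k$ does not change its conditional law. This proves the first assertion. Doob's inequality gives $\E S_k^2=O(1)$. Since $|\zeta_k-g'_k|\le2|Z_k|1_{\{S_k>K\}}$, the second assertion follows from the Cauchy--Schwarz and Chebyshev inequalities.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:code}]
For small $\varepsilon$ we construct an $O(\sqrt\varepsilon)$-compressible code. Put $K=1/\varepsilon$, $r=\lceil\varepsilon^{-3}\rceil$ and $q=24r$.

\emph{The filters.} Choose a smooth even function $\beta$, supported in $(-\pi/2,\pi/2)$, with $0\le\beta\le1-\varepsilon$ and $\frac1\pi\int\beta^2\ge1-3\varepsilon$. Then $U(t)=\frac1\pi\int\beta(s)\cos(ts)\,ds$ is a Schwartz function. For $n\ge10L$ consider the filter
\begin{equation}\label{eq:filter}
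h(k)=L^{-1}U(k/L)\cos(\omega k)\,1_{\{|k|\le n/10\}} .
\end{equation}
There is a constant $C_0\ge10$, depending on $\varepsilon$ but not on $L$, $n$ or $\omega$, such that
\begin{equation}\label{eq:twobounds}
\sum_{|k|>n/10}\frac{|U(k/L)|}L\le\frac{C_0L}n,\qquad
\Big|\sum_{k\notin W}h(i-k)(\zeta_k-g_k)\Big|\le\frac{C_0}{\sqrt L}.
\end{equation}
The second bound holds for every $i$, every interval $W$, and every $\zeta$ given by Lemma \ref{lem:switch} with the same $L$ and $\omega$. To obtain it, cut the range of summation into intervals of at most $L$ integers and sum by parts on each, using Lemma \ref{lem:switch}(1). The suprema and variations of $U$ on consecutive unit intervals are summable.

Put
\[
n_l=q^l,\qquad L_l=\big\lceil\max\{1/\varepsilon,\ C_0^2/v(q^{l+1})^2\}\big\rceil .
\]
Since $v$ is slow, Cauchy condensation gives $\sum1/L_l=\infty$. This remains true if we keep only the $l$ with $L_l\le l^2$. So there is a finite set $\mathcal L$ of positive integers with
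\[
1-\varepsilon\le\sum_{l\in\mathcal L}\frac1{L_l}\le1,\qquad\sum_{l\in\mathcal L}\frac{C_0L_l}{n_l}\le\varepsilon .
\]
In particular $n_l\ge10L_l$ for $l\in\mathcal L$. Sums over $l$ now range over $\mathcal L$.

Choose disjoint open intervals $I_l\subset(0,\pi)$ of lengths $\pi/L_l$, with centers $\omega_l$. Put $T_l(t)=\beta(L_l(|t|-\omega_l))$ for $|t|\le\pi$. The Fourier coefficients of $T_l$ are $\check T_l(k)=L_l^{-1}U(k/L_l)\cos(\omega_lk)$. Let $h_l$ be their truncation \eqref{eq:filter} with $n=n_l$. By \eqref{eq:twobounds},
\begin{equation}\label{eq:trunc}
\sum_l\|h_l-\check T_l\|_{\ell^1}\le\varepsilon .
\end{equation}
The $T_l$ have disjoint supports and are at most $1-\varepsilon$, so $\sum_l|\hat h_l|^2\le1$. By the Fej\'er--Riesz theorem there is a real finitely supported filter $h_0$ with
\begin{equation}\label{eq:tight}
|\hat h_0|^2+\sum_l|\hat h_l|^2=1 .
\end{equation}
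Since $\|\check T_l\|_{\ell^2}^2\ge(1-3\varepsilon)/L_l$, we have $\|h_0\|_{\ell^2}^2=O(\varepsilon)$.

\emph{The code.} The input consists of independent real white noises: one noise $g^0$, and two noises $g^l,b^l$ for each \emph{layer} $l\in\mathcal L$. Put
\[
\gamma^l_k=r^{-1/2}\sum_{p=0}^{r-1}b^l_{k+pn_l} .
\]
Any $n_l$ consecutive vectors $Z^l_k=(g^l_k,\gamma^l_k)$ are independent standard Gaussian vectors. Let $\zeta^l$ be obtained from $Z^l$ by Lemma \ref{lem:switch}, with parameters $K,L_l,\omega_l$. The output is
\[
\xi=h_0*g^0+\sum_lh_l*\zeta^l .
\]
It is a Lipschitz function of finite range. We check its marginal in the next step.

\emph{Splitting.} Let $W_l=[-n_l/4,n_l/4]$ and $R_l=rn_l$. Let $\tilde g^l$ equal $\zeta^l$ on $W_l$ and $g^l$ elsewhere. The interval $W_l$ together with the $2L_l$ preceding times has at most $n_l$ elements. The vectors $Z^l_k$ at these times involve only inputs at times in $[-R_l,R_l]$. By Lemma \ref{lem:switch}(2), the variables
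\[
g^0_k\ \ (k\in\Z),\qquad\tilde g^l_k\ \ (k\in\Z),\qquad b^l_k\ \ (|k|>R_l)
\]
are therefore independent standard Gaussians. By \eqref{eq:tight}, $\tilde\xi=h_0*g^0+\sum_lh_l*\tilde g^l$ is a white noise.

Treat $g^0$ as layer $0$, with $h_0$ supported in $[-R_0,R_0]$. Let $\mathcal A^\pm$ be generated by the $\tilde\xi_{\pm i}$, $i\ge1$, and by the inputs of each layer $l$ at times $\pm k$, $k>R_l$. The generators of $\mathcal A^-$, the variable $\tilde\xi_0$, and the generators of $\mathcal A^+$ are three jointly Gaussian families. They are mutually orthogonal, because $h_l$ is supported in $[-R_l,R_l]$. So they are independent.

We have $\xi_i=\tilde\xi_i+\sum_l\Delta_l(i)$, where
\[
\Delta_l(i)=\sum_{k\notin W_l}h_l(i-k)(\zeta^l_k-g^l_k).
\]
There are three cases.
\begin{itemize}
\item If $|i|\le n_l/8$, then $\Delta_l(i)=0$.
\item If $\pm i>3rn_l$, then $\Delta_l(i)$ depends only on inputs of layer $l$ at times $\pm k$ with $k>R_l$. So it is $\mathcal A^\pm$-measurable.
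\item If $n_l/8<|i|\le3rn_l$, then $|\Delta_l(i)|\le C_0/\sqrt{L_l}\le v(q^{l+1})\le v(|i|)$ by \eqref{eq:twobounds}.
\end{itemize}
Since $3rn_l=n_{l+1}/8$, the last case occurs for at most one $l$. Hence $\xi_0=\tilde\xi_0$ is standard Gaussian, and $\xi_{\pm i}$ is within $v(i)$ of an $\mathcal A^\pm$-measurable variable.

To match the definition, let $R_*$ be the largest $R_l$, including $R_0$, and put $R=3R_*$. Let $a^\pm$ list the $\tilde\xi_{\pm i}$ with $1\le i\le2R_*$ and the inputs of each layer $l$ at times $\pm k$ with $R_l<k\le R$. These are functions of the inputs in $[-R,R]$. Together with the inputs at times $\pm k$, $k>R$, they generate $\mathcal A^\pm$.

\emph{Compression.} Let $\xi^*=\sum_l\check T_l*\gamma^l$. By Lemma \ref{lem:switch}(2), the variables $\zeta^l_k-\gamma^l_k$ with $k$ in the support of $h_l$ are martingale differences of variance $O(\varepsilon)$. Different layers are independent, and $\sum_l\|h_l\|_{\ell^2}^2\le1$. Together with \eqref{eq:trunc} and $\|h_0\|_{\ell^2}^2=O(\varepsilon)$, this gives
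\[
\E|\xi_0-\xi^*_0|^2=O(\varepsilon).
\]
The process $\xi^*$ has the continuous spectral density
\[
\sum_lT_l(t)^2\,\frac{\sin^2(rn_lt/2)}{r\sin^2(n_lt/2)} .
\]
This density is at most $\varepsilon$ outside the set of $t$ such that $|t|\in I_l$ and $|\sin(n_lt/2)|<\varepsilon$ for some $l$. That set is a finite union of intervals. Its length is $O(\varepsilon)$, because each $I_l$ is longer than the period $2\pi/n_l$.

Take the unitary discrete Fourier transform of $(\xi^*_1,\dots,\xi^*_n)$. The variances of its coefficients are the Fej\'er means of the spectral density at the points $2\pi j/n$, and Fej\'er means converge uniformly. So for large $n$, all but $O(\varepsilon n)$ coefficients have variance at most $2\varepsilon$. Replace those of variance at most $2\varepsilon$ by $0$, and round the real and imaginary parts of the others to integers. Let $c$ be the real part of the inverse transform. Then $\E\sum_i|\xi^*_i-c_i|^2=O(\varepsilon n)$, and so $\E\sum_i|\xi_i-c_i|=O(\sqrt\varepsilon\,n)$.

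A rounded coefficient of variance $\sigma^2$ has entropy $O(\log(2+\sigma^2))$, and the variances have sum $O(n)$. By concavity, $H(c)=O(\varepsilon\log(1/\varepsilon)\,n)$.
\end{proof}

\section{Slow contraction allows zero entropy}\label{sec:sharp}

We now iterate Proposition \ref{prop:code} to obtain

\begin{proposition}\label{prop:process}
Let $v$ be slow. There is a stationary process $\xi$ of zero entropy with standard Gaussian one-dimensional marginals that can be coupled to a sequence $(\eta_i)_{i\ne0}$ so that:
\begin{itemize}
\item $|\xi_i-\eta_i|\le v(|i|)$ almost surely for all $i\ne0$;
\item $\eta^-=(\eta_i)_{i<0}$, $\xi_0$ and $\eta^+=(\eta_i)_{i>0}$ are independent.
\end{itemize}
\end{proposition}

The iteration works because a slow sequence stays slow when its values or its argument are rescaled. Large Lipschitz constants therefore cost nothing.

\begin{lemma}\label{lem:compose}
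Suppose that a code splits at a slow rate $v$. For every $n_0$ and $\varepsilon>0$ there is an $\varepsilon$-compressible code that splits at rate $v$ and whose output has the same law on windows of length $n_0$.
\end{lemma}

\begin{proof}
Let the given code $\phi$ have input dimension $D$, range $\varrho$, Lipschitz constant $\Lambda\ge1$ for the maximum norm, and splitting data $R,a^\pm$. Choose $N\ge R+2\varrho+n_0$ and put $m=2N+1$. The sequence $v'(j)=v(2mj)/\Lambda$ is slow. By Proposition \ref{prop:code} there is an $\varepsilon'$-compressible code $\psi$ that splits at rate $v'$, with radius $R'$ say. Here $\varepsilon'$ is as small as we please.

Produce each of the $D$ coordinates of a sequence $g$ from its own new input, by applying $\psi$ with all time lags multiplied by $m$. Then feed $g$ into $\phi$. For each coordinate and each $|p|\le N$, the subsequence $(g_{jm+p})_{j\in\Z}$ is a copy of the output of $\psi$, and these $Dm$ copies are independent. In particular, any $m$ consecutive $g_k$ are independent standard Gaussian vectors. So the composition is a code, and its output $\xi$ has the original law on windows of length $n_0$.

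For compression, replace each copy by its compressed version and apply $\phi$. On a window of length $n$, the entropy and the expected total error are both at most $\Lambda(2\varrho+1)D\varepsilon'(n+2\varrho+m)$. For small $\varepsilon'$ and large $n$ this is at most $\varepsilon n$.

For splitting, take the radius $R'm+N$. Let the new vector on the side $\pm$ consist of
\begin{itemize}
\item the vector $a^\pm$ of $\phi$, evaluated on $(g_k)_{|k|\le R}$;
\item the $g_{\pm k}$ with $R<k\le N$;
\item the vectors $a^\pm$ of all the copies of $\psi$.
\end{itemize}
The variables $(g_k)_{|k|\le N}$ are exactly the time-zero outputs of the copies. So the two new vectors and $\xi_0$ are independent.

Let $i\ge1$; negative times are treated in the same way. If $i\le R+\varrho$, then $\xi_i$ does not depend on the $g_k$ with $k>N$. By Fubini's theorem we may freeze these variables in the original approximation of $\xi_i$. That approximation then works for the new code too, because the law of $(g_k)_{|k|\le N}$ is unchanged.

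If $i>R+\varrho$, then $\xi_i$ depends only on the $g_k$ with $|k-i|\le\varrho$, and all these $k$ exceed $R$. Those $g_k$ with $k\le N$ belong to the new vector. For the others write $k=jm+p$ with $j\ge1$ and $|p|\le N$, and replace $g_k$ by its approximation from the splitting of $\psi$. Since $i\le jm+N+\varrho\le2mj$, each coordinate changes by at most $v'(j)\le v(i)/\Lambda$. So $\xi_i$ changes by at most $v(i)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:process}]
By Proposition \ref{prop:code} and Lemma \ref{lem:compose}, there are codes that split at rate $v$ and lengths $n_1<n_2<\cdots$ with the following two properties. The $j$th output has a $1/j$-compression at length $n_j$, and all later outputs have the same law as the $j$th on windows of that length. The outputs converge in law to a stationary process $\xi$, which inherits all these compressions.

Let $\mathcal Q$ be a finite partition of $\R$ into intervals. For the $j$th compression $c$, the average over $i\le n_j$ of $\PP(\mathcal Q(\xi_i)\ne\mathcal Q(c_i))$ tends to $0$ as $j\to\infty$, because $\xi_i$ has a fixed continuous law. By Fano's inequality,
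\[
H\big(\mathcal Q(\xi_1),\dots,\mathcal Q(\xi_{n_j})\big)\le H(c)+\sum_{i\le n_j}H\big(\mathcal Q(\xi_i)\mid\mathcal Q(c_i)\big)=o(n_j).
\]
So $\xi$ has zero entropy.

Each splitting provides a coupling with the two stated properties. These couplings are tight, and both properties pass to weak limits.
\end{proof}

It remains to turn this coupling into a product structure on the system itself. The coupling needs extra randomness, and we borrow it from further copies of the process.

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Replacing $w$ by a smaller slow sequence, we may assume that $w\le1$ and $w\to0$. Put $w(0)=1$. Apply Proposition \ref{prop:process} to $v(i)=w(2i)/2$. Then apply the Gaussian distribution function, which is $1$-Lipschitz, to all coordinates of $\xi$ and $\eta$. They now lie in $[0,1]$, and $\xi_0$ is uniform.

Let $X=([0,1]^{\N})^{\Z}$, let $f$ be the shift, and let $\mu$ be the law of independent copies $\xi^1,\xi^2,\dots$ of $\xi$. This measure is nonatomic and has zero entropy. The metric
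\[
d(x,y)=\sup_{i\in\Z,\ j\ge1}2^{-j}w(2|i|)\,|x^j_i-y^j_i|
\]
induces the product topology.

Realize the conditional law of $\eta$ given $\xi$ as $\Upsilon(\xi,t)$, where $\Upsilon$ is Borel and $t$ is an independent uniform variable. Put $\eta^j=\Upsilon(\xi^j,\xi^{j+1}_0)$. The variables $\eta^{j,-}$, $\xi^j_0$ and $\eta^{j,+}$ are independent, and they are jointly independent of $\xi^1,\dots,\xi^{j-1}$. So $\eta^j$ is independent of $(\xi^1,\dots,\xi^{j-1},\xi^j_0)$, which determines $\xi^1_0$ and $\eta^1,\dots,\eta^{j-1}$. By induction,
\[
\xi^1_0,\qquad s=(\eta^{j,-})_{j\ge1},\qquad u=(\eta^{j,+})_{j\ge1}
\]
are independent.

In particular, the conditional measures of $\mu$ given $(s,u)$ are nonatomic. By Rokhlin's theorem on independent complements \cite{Rokhlin}, there is a uniform variable $t'$, independent of $(s,u)$, such that $(s,u,t')$ generates the Borel sets mod $0$. Let $(A,\mu_A)$ carry the law of $s$, and let $(B,\mu_B)$ carry the law of $(u,t')$. We obtain a measure-preserving Borel injection $\pi$ from a conull subset of $A\times B$ into $X$. After removing a null set, we may assume that $x=\pi(a,b)$ always satisfies $x^1_0>0$ and
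\begin{equation}\label{eq:final}
|x^j_i-\eta^j_i|\le v(|i|)\qquad(i\ne0,\ j\ge1).
\end{equation}
Here the $\eta^j_i$ are read from $a$ for $i<0$ and from $b$ for $i>0$.

On the remaining null set, define $x=\pi(a,b)$ by $x^j_i=\eta^j_i$ for $i\ne0$ and $x_0=(0,\iota(a,b),0,0,\dots)$, where $\iota$ is a Borel injection into $[0,1]$. Now $\pi$ is injective and satisfies \eqref{eq:final} everywhere.

Let $x=\pi(a,b)$, $y=\pi(a',b)$ and $n\ge1$. In the supremum defining $d(f^nx,f^ny)$, the terms with $|i|\ge n/2$ have weight at most $w(n)$. For the other terms $n+i>n/2$, and \eqref{eq:final} gives
\[
|x^j_{n+i}-y^j_{n+i}|\le2v(n+i)\le w(n).
\]
Hence $d(f^nx,f^ny)\le w(n)$. The backward estimate is symmetric.

Finally, let $\varphi$ and $\psi$ be continuous. As $n,n'\to\infty$, the function $\varphi\circ f^n\circ\pi$ becomes uniformly close to a function of $b$ alone, and $\psi\circ f^{-n'}\circ\pi$ to a function of $a$ alone. So $\int(\varphi\circ f^{n+n'})\,\psi\,d\mu\to\int\varphi\,d\mu\int\psi\,d\mu$, and $f$ is mixing.
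\end{proof}

\end{document}
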